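\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\St}{\widetilde S}
\newcommand{\Cay}{\mathcal C}

\title[Coned-off extensions of Veech groups]{A short proof that coned-off extensions\\ of finitely generated Veech groups are hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bongiovanni proved that the surface group extension of a finitely generated Veech group becomes hyperbolic when its vertex subgroups are coned off. This extends the lattice case, due to Dowdall, Durham, Leininger and Sisto. We give a short proof by a direct linear isoperimetric estimate. Cancellation in one dual tree cuts a loop with $n$ steps into at most $2n$ trapezoids, and each trapezoid slides at bounded cost to a fibre in which it has bounded size.
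\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two. A \emph{Veech group} is a subgroup $G$ of the mapping class group that stabilizes a Teichm\"uller disk. The Birman sequence gives an extension
\[
1\to\pi_1S\to\Gamma\to G\to1 .
\]
Each parabolic fixed point of $G$ determines a cylinder decomposition of $S$, and hence a Bass--Serre tree. The stabilizers in $\Gamma$ of the vertices of these trees are the \emph{vertex subgroups}. We prove the main theorem of \cite{Bon}, for the space $\hat E$ constructed there.

\begin{theorem}\label{main}
Let $G$ be a finitely generated nonelementary Veech group with extension group $\Gamma$, and let $\Upsilon_1,\dots,\Upsilon_k$ represent the conjugacy classes of vertex subgroups. Then $\Gamma$ acts isometrically and cocompactly on a Gromov hyperbolic space $\hat E$ that is quasi-isometric to the Cayley graph of $\Gamma$ coned off along the cosets of $\Upsilon_1,\dots,\Upsilon_k$.
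\end{theorem}

We allow $k=0$: if $G$ has no parabolics, then $\Gamma$ is hyperbolic.

\subsection*{Previous proofs}
The case without parabolics follows from work of Farb--Mosher \cite{FM} and Hamenst\"adt \cite{Ham}. Dowdall, Durham, Leininger and Sisto \cite{DDLS1} proved the theorem for lattices. They build preferred paths from saddle connections, prove that these form slim triangles by decomposing flat triangles into fans, and apply the guessing geodesics criterion. Bongiovanni \cite{Bon} proved the general case by adding a generalized Veech dichotomy and a new analysis of fans, while relying on \cite{DDLS1} for general triangles.

Recently Dowdall, Durham, Leininger, Russell and Sisto \cite{DDLRS} showed that the extension of any parabolically geometrically finite group acts on a hyperbolic tree bundle. By Tang \cite{Tang}, this larger class includes finitely generated Veech groups. Their proof develops a new combination theorem along the lines of Mj--Sardar \cite{MS}. They verify its hypotheses using hyperbolicity of the curve graph and the bounded geodesic image theorem.

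\subsection*{What is new}
Our contribution is the proof, and specifically the area estimate in Section~\ref{area}. It rests on three short lemmas and treats lattices, nonlattices and groups without parabolics in the same way. It uses no preferred paths, fans, Veech dichotomy, combination theorem or curve graph. The only facts about flat surfaces and Veech groups that we need are the classical ones in Section~\ref{setting}. The hyperbolicity criterion and the comparison with the Cayley graph are proved in Sections~\ref{criterion} and~\ref{end}. We do not reprove hierarchical hyperbolicity of $\Gamma$, which \cite{Bon} deduces from Theorem~\ref{main} by the method of \cite{DDLS2}.

The construction of $\hat E$ is due to \cite{DDLS1,Bon}. The idea that exponential flaring yields a linear isoperimetric inequality goes back to Bestvina--Feighn \cite{BF}. We measure the area of a loop by the integrals $\int f\,dg$ of Lipschitz functions, as in Wenger \cite{Wen}.

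\section{The setting}\label{setting}

For the classical facts recalled here, see \cite{Str} for flat geodesics and transverse measures, \cite[Ch.~11]{Kap} for dual trees, \cite{Vee} for affine groups and \cite[Ch.~10]{Bea} for Fuchsian groups.

\subsection*{Flat metrics}
Fix a quadratic differential whose Teichm\"uller disk $D$ is preserved by $G$. Away from the cone points it gives $S$, and the universal cover $\St$, charts to $\R^2$ with transition maps $z\mapsto\pm z+c$. A point $X\in D$ is a Euclidean norm $|\cdot|_X$ on $\R^2$ with the standard area form. The Teichm\"uller metric $\rho$ on $D$ has curvature $-4$, so its geodesic triangles have area less than $1$. For each unit speed geodesic $X_t$ there are linear coordinates on $\R^2$ in which
\begin{equation}\label{flow}
|(\xi,\eta)|_{X_t}^2=e^{2t}\xi^2+e^{-2t}\eta^2 .
\end{equation}
We identify the endpoint $X_{+\infty}\in\partial D$ with the contracted direction, that of the $\eta$-axis.

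Each $X$ defines a CAT(0) metric $d_X$ on $\St$. It is Gromov hyperbolic because $\pi_1S$ acts on it geometrically. Write $|c|_X$ for the length of a path $c$. These metrics satisfy $d_X\le e^{\rho(X,Y)}d_Y$, and they all have the same geodesics $[x,y]$. Each $[x,y]$ is a finite concatenation of straight pieces.

A \emph{segment} is an oriented geodesic $[x,y]$ whose straight pieces all have the same direction. It may pass through cone points or be a single point. The length $|s|_X$ of a segment $s$ is the $X$-norm of a fixed vector of $\R^2$, so it obeys \eqref{flow}.

\subsection*{Dual trees}
Fix a direction $\alpha$. The \emph{width} at $X$ of a path in $\St$ is its total variation in the direction $X$-orthogonal to $\alpha$. Moving $X$ a distance $t$ towards $\alpha$ multiplies widths by $e^t$. Moving $X$ along a horocycle centred at $\alpha$ preserves them.

Let $\tau_\alpha\colon\St\to T_\alpha$ be the projection to the $\R$-tree dual to the foliation in direction $\alpha$. Once $X$ is chosen, the distance from $\tau_\alpha(x)$ to $\tau_\alpha(y)$ is the width of $[x,y]$. In particular:
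\begin{itemize}
\item $\tau_\alpha$ is $1$-Lipschitz for $d_X$;
\item $\tau_\alpha(x)=\tau_\alpha(y)$ if and only if $[x,y]$ is a segment of direction $\alpha$, possibly a point;
\item $\tau_\alpha$ maps a segment of any other direction onto an arc, scaling all distances by the same factor.
\end{itemize}

\subsection*{The group}
We regard $G$ as a group of affine homeomorphisms of $S$, and $\Gamma$ as the group of all their lifts to $\St$. The group $G$ acts properly on $D$. Its limit set $\Lambda$ is infinite. Let $H\subset D$ be the closed convex hull of $\Lambda$. It contains the ray from any of its points to any $\alpha\in\Lambda$.

There are finitely many orbits of parabolic fixed points $\beta$. Choose a $G$-invariant family of closed horoballs $B_\beta\subset H$ centred at these points, at pairwise distance at least $1$. Put
\[
\bar H=H\setminus\bigcup_\beta \operatorname{int}B_\beta,\qquad h(X)=\rho(X,\bar H)\quad(X\in H).
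\]
Since $G$ is finitely generated, it acts cocompactly on $\bar H$. So every $X\in H$ is within $h(X)+R$ of a fixed $G$-orbit, for some constant $R$. The flat metrics over that orbit are isometric to one another. The inequality $d_X\le e^{\rho(X,Y)}d_Y$ therefore gives $\delta\ge1$ such that
\begin{equation}\label{slim}
\text{geodesic triangles in $(\St,d_X)$ are $\delta e^{h(X)}$-slim, for all $X\in H$.}
\end{equation}

In a parabolic direction $\beta$, the surface $S$ decomposes into finitely many cylinders. Thus $T_\beta$ is a simplicial tree, with one edge for each strip of $\St$ covering a cylinder. Unless stated otherwise, we metrize it by widths measured at a point of $\partial B_\beta$. The group $\Gamma$ acts on $\bigsqcup_\beta T_\beta$ preserving lengths, with finitely many orbits of edges. The vertex stabilizers are the vertex subgroups.

\subsection*{The space $\hat E$}
Give $E=\St\times H$ the length metric $d$ whose line element at $(x,X)$ is $\sqrt{|dx|_X^2+d\rho^2}$. This is a proper metric space. The group $\Gamma$ acts on it properly and isometrically, and acts cocompactly on $\bar E=\St\times\bar H$.

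Declare $(x,X)\sim(y,Y)$ if $X,Y\in B_\beta$ and $\tau_\beta(x)=\tau_\beta(y)$ for some $\beta$. A \emph{chain} is a finite sequence of paths in $E$, linked by jumps between equivalent points. Let $\hat d(p,p')$ be the infimum of the total lengths of chains from $p$ to $p'$, where jumps cost nothing. Let $\hat E$ be the metric space associated to this pseudometric. It is a length space, and the natural $1$-Lipschitz map $E\to\hat E$ maps $\bar E$ onto $\hat E$. So $\Gamma$ acts isometrically and cocompactly on $\hat E$.

On $\St\times B_\beta$, the map to $\hat E$ factors through a map $T_\beta\to\hat E$. The latter is $1$-Lipschitz, as one sees by crossing strips orthogonally over $\partial B_\beta$. Widths at $\partial B_\beta$ are $e^{-h(X)}$ times widths at $X\in B_\beta$. Hence, for every $X\in H$ and every path $c$ in $\St$,
\begin{equation}\label{weight}
\text{the $\hat d$-length of $c\times\{X\}$ is at most }\ \|c\|_X:=e^{-h(X)}|c|_X .
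\end{equation}
For the same reason, an excursion into $\St\times B_\beta$ can be replaced by a chain over $\partial B_\beta$ that is no longer. Using only chains in $\bar E$, as \cite{Bon} does, therefore gives the same space.

\section{The area estimate}\label{area}

A \emph{staircase} is a path in $E$ made of finitely many \emph{steps} of two kinds:
\begin{itemize}
\item \emph{base steps} $\{x\}\times[X,Y]$, where $[X,Y]$ is a geodesic of $H$ of any length;
\item \emph{fibre steps} $s\times\{X\}$, where $s$ is a segment with $|s|_X\le1$.
\end{itemize}

\begin{proposition}\label{linear}
There is a constant $A$, depending only on $\delta$, such that
\[
\Big|\int_\sigma f\,dg\Big|\le An
\]
for all closed staircases $\sigma$ with $n$ steps and all $1$-Lipschitz functions $f,g\colon\hat E\to\R$.
\end{proposition}

Here we pull $f$ and $g$ back to $E$, and $\int_c f\,dg=\int(f\circ c)(g\circ c)'\,dt$ for a Lipschitz path $c$. Fix $f$ and $g$, and denote this integral by $\omega(c)$. It is additive under concatenation and changes sign under reversal. If $c$ is closed, we may subtract a constant from $f$ so that it vanishes somewhere on $c$. This gives
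\begin{equation}\label{square}
|\omega(c)|\le(\text{$\hat d$-length of }c)^2 .
\end{equation}

We also use Stokes' formula $\omega(\partial\Omega)=\int_\Omega df\wedge dg$ on Riemannian triangles and rectangles $\Omega$ in $E$. It holds for Lipschitz functions by mollification, and $|df\wedge dg|$ is at most the area element almost everywhere. In particular,
\begin{equation}\label{triangle}
|\omega(\{x\}\times\partial\Omega)|\le1\quad\text{for every $x\in\St$ and every geodesic triangle }\Omega\subset H .
\end{equation}

\subsection*{Cutting a polygon into trapezoids}
An \emph{$\alpha$-trapezoid} is a closed path $a\,u\,b\,u'$ in $\St$ made of four segments, such that $u$ and $u'$ have direction $\alpha$ (or are points), while $a$ and $b$ have positive width. It need not be embedded. The sides $a$ and $b$ project onto the same arc of $T_\alpha$, whose endpoints are the images of $u$ and $u'$.

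\begin{lemma}\label{cut}
Let $s_1\cdots s_m$ be a closed path in $\St$ made of nondegenerate segments, none of direction $\alpha$. The $s_i$ can be subdivided so that the oriented pieces, each used once, are the sides $a_j,b_j$ of at most $2m$ $\alpha$-trapezoids $Q_j=a_ju_jb_ju_j'$. Moreover $\sum_j(u_j+u_j')=0$, in the sense that after subdivision these segments cancel in pairs.
\end{lemma}

\begin{proof}
Let $x_0,x_1,\dots,x_m=x_0$ be the images of the corners in $T_\alpha$. We read the segments in order. After reading $s_i$, we hold a list of unpaired pieces whose images, in order, subdivide the oriented arc $[x_0,x_i]$. Initially the list is empty.

The image of $s_{i+1}$ is $[x_i,x_{i+1}]$. It runs backwards along $[x_0,x_i]$ as far as the median $y$ of $x_0,x_i,x_{i+1}$, and then along $[y,x_{i+1}]$. Update the list as follows.
\begin{enumerate}
\item If $y$ is interior to the image of a listed piece, cut that piece in two over $y$.
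\item Remove the listed pieces over $[y,x_i]$, pairing each with the part of $s_{i+1}$ that has the same image.
\item If $y\ne x_{i+1}$, append the part of $s_{i+1}$ over $[y,x_{i+1}]$.
\end{enumerate}
The list is empty at the end, since $x_m=x_0$. Operations (1) and (3) add at most $2m$ entries in all, and each pair removes one entry. So there are at most $2m$ pairs.

Paired pieces $a_j,b_j$ cover the same arc with opposite orientations. Joining corresponding endpoints by geodesics therefore gives an $\alpha$-trapezoid $Q_j$.

Finally, $\sum(u_j+u_j')=\sum Q_j-\sum s_i$ is a $1$-cycle in a finite graph made of segments of direction $\alpha$. Distinct germs of such segments at a point meet at angle at least $\pi$, so an embedded circle in this graph would be a closed local geodesic. A CAT(0) space has none. Thus the graph is a forest, and the cycle is zero.
\end{proof}

\subsection*{Making a trapezoid small}

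\begin{lemma}\label{small}
Let $\alpha\in\Lambda$, and let $Q=a\,u\,b\,u'$ be an $\alpha$-trapezoid with $|a|_X\le1$ for some $X\in H$. Then $\|Q\|_Y\le M:=160\,\delta$ for some $Y\in H$.
\end{lemma}

\begin{proof}
Move from $X$ towards $\alpha$. The common width $w$ of $a$ and $b$ is initially at most $1$ and tends to infinity, while $u$ and $u'$ shrink. So we reach a point $Y\in H$ at which
\[
w=\max\{1,|u|_Y,|u'|_Y\}.
\]
From now on measure all lengths and widths at $Y$, including the metric on $T_\alpha$. The component of $a$ in direction $\alpha$ has only shrunk, so $|a|\le w+1\le2w$. Since $b$ is a geodesic, $|b|\le|u|+|a|+|u'|\le4w$. Thus $|Q|\le8w$, and it suffices to prove $w\le20\delta_Y$, where $\delta_Y=\delta e^{h(Y)}$.

This is clear if $w=1$. Otherwise we may assume by symmetry that $|u|=w$. By \eqref{slim}, the midpoint of $u$ is within $2\delta_Y$ of a point $z$ on one of the other three sides. Hence $\tau_\alpha(z)$ is within $2\delta_Y$ of the point $\tau_\alpha(u)$.

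If $z\in u'$, this says that $w\le2\delta_Y$. If $z$ lies on $a$ or $b$, then $z$ is within $8\delta_Y$ of an endpoint of $u$, because $\tau_\alpha$ shrinks distances along each of these sides by a factor of at most $4$. In that case $w/2\le2\delta_Y+8\delta_Y$, as required.
\end{proof}

\subsection*{Sliding a segment between fibres}
Let $O\in H$ be any base point. For a segment $s=[x,y]$ and $X\in H$, let $I_X(s)$ be the value of $\omega$ on the path
\[
(x,O)\to(x,X)\to(y,X)\to(y,O).
\]
Its middle part is $s\times\{X\}$, and its other two parts are base steps. Note that $I_X$ is additive under subdivision of $s$. Also, the sum of $I_X$ over the sides of a closed polygon $Q$ is $\omega(Q\times\{X\})$.

\begin{lemma}\label{slide}
For every segment $s$ and all $O,X,Y\in H$,
\[
|I_X(s)-I_Y(s)|\le\|s\|_X+\|s\|_Y+2 .
\]
\end{lemma}

\begin{proof}
The difference is the sum of the values of $\omega$ on three suitably oriented loops. Two are copies of the triangle $OXY$, one at each endpoint of $s$. By \eqref{triangle} they contribute at most $2$. The third is the boundary of the rectangle $s\times[X,Y]$.

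Parametrize $[X,Y]$ by arclength as $X_t$, $0\le t\le\ell$, and parametrize $s$ at constant speed by $\lambda\in[0,1]$. The rectangle has area element $|s|_{X_t}\,d\lambda\,dt$. By \eqref{flow},
\[
|s|_{X_t}\le e^{-t}|s|_X+e^{t-\ell}|s|_Y .
\]
While $X_t$ is inside a horoball, $f$ and $g$ do not depend on $t$, so $df\wedge dg=0$. At all other times $X_t\in\bar H$, which forces $h(X)\le t\le\ell-h(Y)$. By Stokes' formula, the rectangle contributes at most
\[
|s|_X\int_{h(X)}^\infty e^{-t}\,dt+|s|_Y\int_{-\infty}^{\ell-h(Y)}e^{t-\ell}\,dt=\|s\|_X+\|s\|_Y. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
Let $s_i\times\{X_i\}$, $1\le i\le m\le n$, be the nondegenerate fibre steps of $\sigma$, in order. Choose $\alpha\in\Lambda$ different from the directions of all the $s_i$. Lemma~\ref{cut} cuts the closed path $s_1\cdots s_m$ into at most $2n$ trapezoids $Q_j=a_ju_jb_ju_j'$. Choose $O\in H$ so far towards $\alpha$ that all $u_j$ and $u_j'$ have length at most $1$ at $O$.

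Join each corner $(x,X)$ of $\sigma$ to $(x,O)$ by a base step. This turns each base step of $\sigma$ into a triangle, so \eqref{triangle} gives
\begin{equation}\label{first}
\Big|\omega(\sigma)-\sum_iI_{X_i}(s_i)\Big|\le n .
\end{equation}
For a side $c$ of $Q_j$, put $X(c)=X_i$ if $c$ was cut from $s_i$, and $X(c)=O$ if $c$ is $u_j$ or $u_j'$. In both cases $\|c\|_{X(c)}\le|c|_{X(c)}\le1$. By additivity, and because the $u_j$ and $u_j'$ cancel,
\begin{equation}\label{second}
\sum_iI_{X_i}(s_i)=\sum_j\ \sum_{c\text{ side of }Q_j}I_{X(c)}(c).
\end{equation}
Fix $j$, and use Lemma~\ref{small} to choose $Y$ with $\|Q_j\|_Y\le M$. Slide the four sides of $Q_j$ to $Y$. By Lemma~\ref{slide}, \eqref{weight} and \eqref{square},
\[
\Big|\sum_cI_{X(c)}(c)\Big|\le|\omega(Q_j\times\{Y\})|+\sum_c\big(1+\|c\|_Y+2\big)\le M^2+M+12 .
\]
With \eqref{first} and \eqref{second}, this proves the proposition for $A=1+2(M^2+M+12)$.
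\end{proof}

\section{Linear area implies hyperbolicity}\label{criterion}

The next lemma is a form of Gromov's isoperimetric criterion. Its proof adapts the usual proof of stability of quasigeodesics \cite[III.H.1.7]{BH}, and ends with a nearest point argument as in \cite{MM}.

\begin{lemma}\label{hyp}
Let $\Cay$ be a connected graph with unit edges. Suppose that $|\int_\sigma f\,dg|\le Cn$ for all closed edge paths $\sigma$ of length $n$ and all $1$-Lipschitz $f,g\colon\Cay\to\R$. Then $\Cay$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $c\colon[0,\ell]\to\Cay$ be an edge path such that
\begin{equation}\label{qg}
|i-j|\le3\,d_\Cay(c(i),c(j))\quad\text{for all integers }i,j\in[0,\ell].
\end{equation}
Let $c'$ be a geodesic with the same endpoints. Let $p=c(t_0)$ be a vertex of $c$ farthest from $c'$, at distance $r$. We claim that $r\le84C$.

Put $t_-=\max\{0,t_0-6r\}$ and $t_+=\min\{\ell,t_0+6r\}$. Join each of $c(t_\pm)$ to a nearest vertex of $c'$ by a geodesic. Each of these two geodesics either is a single point of $c'$, or starts at distance at least $2r$ from $p$ and has length at most $r$. Close up along $c'$, using a subpath of length at most $14r$. We obtain a loop $\sigma$ of length at most $28r$ which, apart from $c|_{[t_-,t_+]}$, stays at distance at least $r$ from $p$.

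Define $1$-Lipschitz functions on vertices by
\[
f(z)=\max\{0,r-d_\Cay(p,z)\},\qquad g(z)=\min_{i=0,\dots,\ell}\big(i/3+d_\Cay(z,c(i))\big),
\]
and extend them linearly over edges. By \eqref{qg}, $g(c(t))=t/3$. Also $f(c(t))\ge\max\{0,r-|t-t_0|\}$, and $f$ vanishes on the rest of $\sigma$. The endpoints of $c$ lie on $c'$, so $[t_0-r,t_0+r]\subset[t_-,t_+]$. Therefore
\[
r^2/3\le\int_\sigma f\,dg\le28Cr,
\]
which proves the claim.

Now take a geodesic triangle whose corners $x,y,z$ are vertices. Let $w$ be a vertex of $[x,y]$ nearest to $z$. For vertices $p\in[x,y]$ and $p'\in[w,z]$ we have $d_\Cay(p',w)\le d_\Cay(p',p)$, and hence
\[
d_\Cay(p,w)+d_\Cay(w,p')\le3\,d_\Cay(p,p').
\]
So both $[x,w]\cup[w,z]$ and $[y,w]\cup[w,z]$ satisfy \eqref{qg}. By the claim, every vertex of $[x,y]$ is within $84C$ of $[x,z]\cup[y,z]$. Thus $\Cay$ is hyperbolic.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{end}

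Let $\mathcal A$ be a finite generating set of $\Gamma$. Let $\Cay$ be the Cayley graph of $\Gamma$ for the generating set $\mathcal A\cup\Upsilon_1\cup\dots\cup\Upsilon_k$. It induces the same metric on $\Gamma$ as the coned-off Cayley graph with cone edges of length $1/2$, so the two graphs are quasi-isometric.

Fix $o\in\bar E$. For a vertex $v$ of a tree $T_\beta$, put $\theta_v=\tau_\beta^{-1}(v)\times\partial B_\beta\subset\bar E$. This set maps to a single point of $\hat E$. The following lemma is a routine variant of the \v Svarc--Milnor lemma.

\begin{lemma}\label{qi}
The orbit map $\gamma\mapsto\gamma o$ is a quasi-isometry $(\Gamma,d_\Cay)\to\hat E$.
\end{lemma}

\begin{proof}
The map is Lipschitz because $\mathcal A$ is finite and each $\Upsilon_i$ fixes a point of $\hat E$. It is coarsely onto by cocompactness.

For the lower bound, choose a compact set $K\subset\bar E$ with $o\in K$ and $\Gamma K=\bar E$. For each $p\in\bar E$ choose $\gamma_p$ with $p\in\gamma_pK$, and put $\Delta(p,p')=d_\Cay(\gamma_p,\gamma_{p'})$. By properness, $d_\Cay(\gamma_{\gamma o},\gamma)$ is uniformly bounded. Since $\hat E$ is a length space and $\bar E$ maps onto it, it suffices to bound $\Delta(p,p')$ when $\hat d(p,p')<1$. We use two observations.

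(a) \emph{$\Delta(p,p')$ is bounded in terms of $d(p,p')$.} This follows from properness.

(b) \emph{The sets $\theta_v$ have uniformly bounded $\Delta$-diameter.} The horoballs are locally finite in $H$, and the saddle connections of each direction $\beta$ are locally finite in $\St$. So the set $V$ of vertices $v$ with $\theta_v\cap K\ne\emptyset$ is finite. If $p,p'\in\theta_v$, then $\gamma_p^{-1}\gamma_{p'}$ carries $\gamma_{p'}^{-1}v\in V$ to $\gamma_p^{-1}v\in V$. It therefore lies in one of finitely many cosets of conjugates of the $\Upsilon_i$, each of which is bounded in $\Cay$.

Now join $p=(x,X)$ to $p'=(x',X')$ by a chain of length less than $1$. If it has no jumps, apply (a). Otherwise all its jumps lie over one horoball $B_\beta$, since the horoballs are $1$-separated, and the whole chain lies over the $1$-neighbourhood of $B_\beta$. There the projection to $T_\beta$ multiplies lengths by at most $e$. So $\tau_\beta(x)$ and $\tau_\beta(x')$ are at distance at most $e$.

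The edges of the trees have only finitely many lengths. Hence vertices $v,v'$ nearest to $\tau_\beta(x),\tau_\beta(x')$ are joined by boundedly many edges. The points $p,p'$ are at bounded $d$-distance from $\theta_v,\theta_{v'}$ respectively: move to $\partial B_\beta$ and cross part of a strip. Likewise, the sets $\theta$ of two adjacent vertices come within bounded $d$-distance of each other. Now (a) and (b) bound $\Delta(p,p')$.
\end{proof}

It remains to transfer Proposition~\ref{linear} to $\Cay$.

\subsection*{Edges give staircases}
There is $N$ such that, for each generator $\gamma$ of $\Cay$, some staircase from $o$ to $\gamma o$ has at most $N$ steps and $\hat d$-length at most $N$. Indeed, any two points of $E$ are joined by a staircase, which deals with the finite set $\mathcal A$.

For $\Upsilon_i$, the stabilizer of a vertex $v\in T_\beta$, fix a staircase from $o$ to a point $(x,X)\in\theta_v$. If $\gamma\in\Upsilon_i$, then $(y,Y)=\gamma(x,X)$ also lies in $\theta_v$, so $[x,y]$ is a segment of direction $\beta$. Choose $Z\in B_\beta$ so deep that $|[x,y]|_Z\le1$. The three steps
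\[
(x,X)\to(x,Z)\to(y,Z)\to(y,Y)
\]
have constant image in $\hat E$. Precede them by the fixed staircase and follow them by the reverse of its $\gamma$-translate. This gives the required staircase.

Using translates of these staircases, extend the orbit map to a Lipschitz map $\Phi\colon\Cay\to\hat E$. It sends each closed edge path of length $n$ to the image of a closed staircase with at most $Nn$ steps. By Lemma~\ref{qi}, there is $L\ge1$ such that $\Phi$ is $L$-Lipschitz and
\begin{equation}\label{lower}
d_\Cay(z,z')\le L\,\hat d(\Phi z,\Phi z')+L\qquad(z,z'\in\Cay).
\end{equation}

\subsection*{Transferring functions}
Let $f,g\colon\Cay\to\R$ be $1$-Lipschitz. For $p\in\hat E$ define
\[
\hat f(p)=\inf_{z\in\Cay}\big(f(z)+L\,\hat d(\Phi z,p)\big),\qquad f_1=\hat f\circ\Phi .
\]
By \eqref{lower}, $f-L\le f_1\le f$. In particular $\hat f$ is finite and $L$-Lipschitz, and $f_1$ is $L^2$-Lipschitz. Define $\hat g$ and $g_1$ in the same way.

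Let $\sigma$ be a closed edge path of length $n$. Integration by parts gives
\[
\int_\sigma f\,dg=\int_{\Phi\circ\sigma}\hat f\,d\hat g+\int_\sigma(f-f_1)\,dg-\int_\sigma(g-g_1)\,df_1 .
\]
By Proposition~\ref{linear}, the first term on the right has absolute value at most $L^2ANn$. The other two have absolute value at most $Ln$ and $L^3n$. So $\Cay$ is hyperbolic by Lemma~\ref{hyp}.

By Lemma~\ref{qi}, $\hat E$ is quasi-isometric to $\Cay$, and hence to the coned-off Cayley graph. Hyperbolicity is a quasi-isometry invariant of length spaces \cite{Vai}, so $\hat E$ is hyperbolic. This proves Theorem~\ref{main}. \qed

\end{document}
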